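\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

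\title[Zariski dense orbits on surfaces]{A short proof of the existence of Zariski dense orbits for endomorphisms of smooth projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Xie proved that a dominant endomorphism of a smooth projective surface, over an algebraically closed field of characteristic $0$, has either a nonconstant invariant rational function or a Zariski dense orbit. We give a short proof of this theorem in its full adelic form.

The new point is to let the invariant curves choose the fixed point at which one works. If the theorem failed, infinitely many invariant curves would pass through one fixed point of an iterate, and they would force the map to be linear there. The proof uses no classification of surfaces, no pluripotential theory and no Diophantine approximation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
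Throughout, $\bk$ is an algebraically closed field of characteristic $0$. For a dominant rational self-map $f$ of an irreducible variety $X$ over $\bk$, we write $\bk(X)^f$ for the field of rational functions $h$ with $h\circ f=h$.

\subsection{Zariski dense orbit conjecture}
A nonconstant element of $\bk(X)^f$ prevents orbits from being dense. Medvedev and Scanlon \cite{MS} and Amerik, Bogomolov and Rovinsky \cite{ABR}, extending a conjecture of Zhang \cite{Zhang}, predicted that there is no other obstruction.

\begin{con}\label{conzdo}
If $\bk(X)^f=\bk$, then some point of $X(\bk)$ has a well-defined and Zariski dense orbit.
\end{con}

\subsubsection{Historical note}
Amerik and Campana \cite{AC} settled the case of an uncountable field. Over $\overline{\Q}$, maps having a fixed point with multiplicatively independent eigenvalues were treated in \cite{ABR} by $p$-adic linearization, and automorphisms of surfaces by Bell, Ghioca and Tucker \cite{BGT15}. Xie \cite{Xie} proved the conjecture for all endomorphisms of smooth projective surfaces. Jia, Xie and Zhang \cite{JXZ} extended his proof to singular surfaces by means of an equivariant minimal model program.

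\subsection{Adelic version of the conjecture}
When $\bk$ has finite transcendence degree over $\Q$, Xie defines an \emph{adelic topology} on $X(\bk)$ \cite[Section 3.1]{Xie}, and asks for a whole nonempty adelic open set of points with dense orbit. We need only the simplest of its open sets. Let $K\subseteq\bk$ be a finitely generated field with $\overline K=\bk$, and let $X_K$ be a model of $X$ over $K$. For an embedding $\tau:K\hookrightarrow\C_p$ and a $p$-adic open set $U\subseteq X_K(\C_p)$, the set
$$X_K(\tau,U):=\{x\in X(\bk)\mid \overline\tau(x)\in U\text{ for some }\overline\tau:\bk\hookrightarrow\C_p\text{ extending }\tau\}$$
is adelic open by definition.

\subsection{Endomorphisms of surfaces}
Call the orbit of $x$ \emph{generic} if every proper Zariski closed subset contains $f^n(x)$ for only finitely many $n\geq0$. A generic orbit is Zariski dense. The next two statements contain \cite[Theorem 1.15]{Xie} and \cite[Corollary 1.7]{Xie}.

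\begin{thm}\label{thmmain}
Suppose that $\bk$ has finite transcendence degree over $\Q$. Let $f$ be a dominant endomorphism of an irreducible smooth projective surface $X$ over $\bk$, with $\bk(X)^f=\bk$. Then all points of some nonempty adelic open set, of the form $X_K(\tau,U)$, have generic orbit.
\end{thm}

\begin{cor}\label{cormain}
Let $\bk$ be any algebraically closed field of characteristic $0$, and let $f$ be a dominant endomorphism of an irreducible smooth projective surface $X$ over $\bk$, with $\bk(X)^f=\bk$. Then every nonempty Zariski open subset of $X$ contains a Zariski dense orbit of a point of $X(\bk)$.
\end{cor}

\subsubsection{Strategy}
Suppose that Theorem \ref{thmmain} fails. By $p$-adic interpolation, an iterate of $f$ has infinitely many invariant curves. Call this iterate $f$ again, and let $d$ be its degree. Infinitely many of the curves are mapped to themselves with the same degree $e$, and the projection formula gives
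$$(d-e^2)\,(C\cdot C')=0$$
for any two of them. If $d=1$ or $d\neq e^2$, one quickly finds an invariant function. So $d=e^2\geq4$.

After one more iteration, the normalization of each curve has a fixed point whose multiplier is neither zero nor a root of unity. These points lie above isolated fixed points of $f$, so infinitely many of them lie above one point $o$. The map is linear along each of the corresponding branches at $o$, and we deduce that it is linear at $o$:
$$f(u,v)=(\mu^au,\mu^bv),\qquad a,b\geq1.$$
The coordinates $u,v$ can be made to converge at a prime $p$ where $\mu$ is a unit. The function $c=u^b/v^a$ is then constant on orbits near $o$. If such an orbit lies on an algebraic curve, the degree of its value $c$ over $\Q_p$ has no prime factor $\ell>4d$. So the open set $|c|=p^{-1/\ell}$ has the required property.

The example to keep in mind is $(x,y)\mapsto(x^2,y^2)$, with $o=(1,1)$, $u=\log x$ and $v=\log y$. On the invariant curve $x^m=y^n$ the value of $c$ is the rational number $n/m$.

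\subsubsection{Relation to earlier proofs}
The first and the last step come from \cite{Xie}, and we prove both in full. The first, Proposition \ref{proinfinite}, is in \cite[Sections 3.2 and 3.4]{Xie} and follows the method of \cite{BGT10,Amerik}. The last, Proposition \ref{prodense}, uses Xie's idea of controlling the field of definition of an invariant curve by backward orbits, bounding the number of its invariant branches, and then choosing a suitably ramified point \cite[Sections 5 and 6.3]{Xie}. Lemma \ref{lemaut} is a special case of a theorem of Cantat \cite{Cantat} and of Bell, Rogalski and Sierra \cite{BRS}, and Lemma \ref{lemdisjoint} uses Totaro's Albanese argument \cite[Theorem 2.1]{Totaro}. Linearization with $p$-adic unit eigenvalues goes back to \cite{HY} and was applied to this problem in \cite{ABR}. The picture of a pencil of analytic invariant curves at a linearizable fixed point, most of which should not be algebraic, appears among the speculations of Amerik \cite[Section 3.4]{AmerikSurvey}.

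What we add is the middle of the argument: Proposition \ref{prodicritical}, which finds $o$, and Lemma \ref{lemformal}, which linearizes $f$ there. They make the following parts of \cite{Xie} unnecessary:
\begin{itemize}
\item the classification of surfaces, the structure theory of their endomorphisms, and the separate arguments for abelian and ruled surfaces;
\item the existence of repelling periodic points in dimension two;
\item the case of multiplicatively independent eigenvalues, which rests on $p$-adic linear forms in logarithms and the $p$-adic Roth theorem;
\item the construction of a periodic point with a $p$-adically attracting direction, the blowups above it, and the appendix on attractors in affinoid spaces;
\item the irreducibility of the adelic topology.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{secpadic} produces the invariant curves, Section \ref{seccurves} finds the point $o$, and Section \ref{seclocal} studies the dynamics near $o$. Section \ref{secproof} deduces Theorem \ref{thmmain} and Corollary \ref{cormain}.

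\subsection{Notation and quoted results}
We normalize the absolute value of $\C_p$ by $|p|=1/p$ and write $\D$ for its closed unit disk. Angle brackets, as in $\C_p\langle w\rangle$, denote power series whose coefficients tend to $0$. An \emph{invariant curve} is an irreducible closed curve $C\subseteq X$ with $f(C)\subseteq C$.

Apart from textbook material, we use the following results.
\begin{enumerate}
\item[(A)] (Cassels \cite{Cassels}.) Let $K$ be a finitely generated field of characteristic $0$ and let $S\subseteq K^*$ be finite. For infinitely many primes $p$ there is an embedding $K\hookrightarrow\Q_p$ sending $S$ into $\Z_p^*$.
\item[(B)] (Hrushovski; see \cite[Corollary 0.3]{Varshavsky}.) Let $g$ be a dominant endomorphism of a geometrically irreducible variety $Y$ over $\F_p$, and let $\Fr$ be the Frobenius map. The points $y\in Y(\overline{\F_p})$ with $g(y)=\Fr^n(y)$ for some $n$ are Zariski dense.
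\item[(C)] (Poonen \cite[Theorem 1]{Poonen}.) Let $p\geq3$, let $O$ be the ring of integers of a finite extension of $\Q_p$, and let $F\in O\langle z_1,z_2\rangle^2$ be congruent to the identity modulo $p$. There is $\Phi\in O\langle z_1,z_2,w\rangle^2$ with $\Phi(z,n)=F^n(z)$ for all integers $n\geq0$.
\item[(D)] (Fatou, see \cite[\S10]{Milnor}; Baker \cite{Baker}.) A complex rational function of degree $e\geq2$ has at most $2e-2$ cycles whose multiplier is zero or a root of unity. It has a cycle of exact period $n$ for every $n\geq4$.
\end{enumerate}
The deepest of these is (B). It enters only in Proposition \ref{proinfinite}, and it is needed for the same step in \cite{Xie}.

\section{The $p$-adic form of the conjecture}\label{secpadic}
In Sections \ref{secpadic}--\ref{seclocal}, the field $\bk$ has finite transcendence degree over $\Q$, and $f$ is a dominant endomorphism of an irreducible smooth projective surface $X$ over $\bk$.

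\begin{defi}
The pair $(X,f)$ has the \emph{PZD-property} if there are a prime $p$, an embedding $\bk\subseteq\C_p$ and a nonempty $p$-adic open set $U\subseteq X(\C_p)$ such that every point of $U\cap X(\bk)$ has generic orbit.
\end{defi}

\begin{lem}\label{lemiterate}
Let $m\geq1$. If $\bk(X)^f=\bk$, then $\bk(X)^{f^m}=\bk$. If $(X,f^m)$ has the PZD-property, then so does $(X,f)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemiterate}]
An element $h\in\bk(X)^{f^m}$ is a root of $\prod_{j=0}^{m-1}(T-h\circ f^j)$, whose coefficients lie in $\bk(X)^f$. This gives the first assertion. For the second, note that $f^{mn+j}(x)\in Z$ means $f^{mn}(x)\in f^{-j}(Z)$, and that $f^{-j}(Z)$ is a proper closed subset when $Z$ is. So a point with generic $f^m$-orbit has generic $f$-orbit.
\end{proof}

\subsection{Analytic arcs}
Fix an embedding $\bk\subseteq\C_p$. An \emph{analytic arc} is a map $\alpha:\D\to W(\C_p)$, where $W\subseteq X$ is affine open, such that $h\circ\alpha\in\C_p\langle w\rangle$ for all $h\in\sO(W)$. The kernel of $h\mapsto h\circ\alpha$ is a prime ideal. It defines an irreducible closed subvariety $Z_\alpha$ of $X$, and $\alpha(\D)\subseteq Z_\alpha(\C_p)$.

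\begin{lem}\label{lemarc}
Let $x\in X(\bk)$. Suppose that $f^n(x)=\alpha(w_n)$ for all $n\geq0$, where $\alpha$ is an analytic arc and the $w_n\in\D$ are distinct. Then $Z_\alpha$ is the Zariski closure of the orbit of $x$. Moreover, either $x$ is fixed, or $Z_\alpha$ is an invariant curve, or the orbit is generic.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemarc}]
A nonzero element of $\C_p\langle w\rangle$ has finitely many zeros in $\D$. Hence a closed subset of $X$ which does not contain $Z_\alpha$ contains $f^n(x)$ for only finitely many $n$. So $Z_\alpha$ is the closure of the orbit, and the three cases are $\dim Z_\alpha=0,1,2$.
\end{proof}

\subsection{An invariant polydisk}

\begin{pro}\label{proinfinite}
Suppose that $\bk(X)^f=\bk$ and that $(X,f)$ does not have the PZD-property. Then some iterate of $f$ has infinitely many invariant curves.
\end{pro}

\begin{proof}[Proof of Proposition \ref{proinfinite}]
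Spread $(X,f)$ out over a finitely generated ring $A\subseteq\bk$ with $\overline{\Frac A}=\bk$. After localizing $A$, we have a smooth projective $A$-scheme $\sX$ with geometrically irreducible fibers, and an endomorphism $f$ of $\sX$ which is generically \'etale on every fiber. By (A), we may embed $A$ in $\Z_p$ for some $p\geq3$. Extend this to an embedding $\bk\subseteq\C_p$, and let $Y$ be the fiber of $\sX$ over $\F_p$.

By (B), the \'etale locus of $f|_Y$ contains a point $y\in Y(\overline{\F_p})$ with $f(y)=\Fr^n(y)$ for some $n$. Since $f|_Y$ is defined over $\F_p$, we have $f^j(y)=\Fr^{nj}(y)$ for all $j$. Thus $y$ is periodic and its orbit stays in the \'etale locus. So an iterate $F$ of $f$ fixes $y$ and is \'etale at $y$.

Let $O$ be the ring of integers of the unramified extension of $\Q_p$ with residue field $\F_p(y)$. The completed local ring of $\sX_O$ at $y$ is $O[[z_1,z_2]]$. In these coordinates $F$ is a pair of power series over $O$, with constant term divisible by $p$ and with linear part invertible modulo $p$. Let $V\subseteq X(\C_p)$ be the polydisk $|z_1|,|z_2|\leq|p|$. After rescaling $V$ to $\D^2$, the map $F|_V$ becomes $p^{-1}F(pz)\in O\langle z_1,z_2\rangle^2$. Modulo $p$ this is an invertible affine map over a finite field. Replacing $F$ by an iterate, we may assume that it is the identity modulo $p$.

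By (C), for every $x\in V$ the map $n\mapsto F^n(x)$ extends to an analytic arc. By Lemma \ref{lemarc}, a point of $V\cap X(\bk)$ has generic $F$-orbit unless it lies in $\Fix(F)$ or on an $F$-invariant curve. By Lemma \ref{lemiterate}, $\Fix(F)\neq X$. If there were only finitely many $F$-invariant curves, then removing them and $\Fix(F)$ from $V$ would leave a nonempty open set. This would give the PZD-property for $F$, and hence for $f$.
\end{proof}

\section{Invariant curves}\label{seccurves}

\subsection{Intersection numbers}
Let $d$ be the degree of $f$. On the finite-dimensional space $N^1(X)$ of real numerical classes we have $f_*f^*=d\cdot\id$, and therefore also $f^*f_*=d\cdot\id$. In particular $f$ contracts no curve. So $f$ is finite, and each of its fibers has at most $d$ points.

For an invariant curve $C$, let $\overline C$ be its normalization, $f_C$ the induced endomorphism of $\overline C$, and $e(C)$ the degree of $f_C$. Then $1\leq e(C)\leq d$ and $f_*C=e(C)C$. Since $f_*C\cdot f_*C'=f^*f_*C\cdot C'=d\,(C\cdot C')$, any two invariant curves, distinct or not, satisfy
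\begin{equation}\label{eqinter}
\big(d-e(C)e(C')\big)\,(C\cdot C')=0.
\end{equation}

\subsection{Invariant rational functions}

\begin{lem}\label{lemaut}
If $f$ is an automorphism with infinitely many invariant curves $C_1,C_2,\dots$, then $\bk(X)^f\neq\bk$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemaut}]
We use logarithmic forms, as in \cite{Cantat}. Let $(a_i)$ be a finitely supported sequence in $\bk$. Say that a rational $1$-form has residues $(a_i)$ if it is everywhere locally the sum of a regular form and $\sum a_i\,dh_i/h_i$, where $h_i$ is a local equation of $C_i$. The obstruction to the existence of such a form is the class $\sum a_ic_1(C_i)$ in the finite-dimensional space $H^1(X,\Omega^1_X)$. So these forms, for all $(a_i)$ together, make up an infinite-dimensional $\bk$-vector space $E$.

Since $f^*C_i=C_i$, the map $\omega\mapsto f^*\omega-\omega$ sends $E$ to the finite-dimensional space $H^0(X,\Omega^1_X)$. Hence the $\bk$-vector space of $f$-invariant rational $1$-forms has infinite dimension. Choose a maximal family of invariant forms which is linearly independent over $\bk(X)$; it has at most two members. Every invariant form is a combination of these, and the coefficients, being unique, lie in $\bk(X)^f$. Therefore $\bk(X)^f\neq\bk$.
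\end{proof}

\begin{lem}\label{lemdisjoint}
If $f$ has infinitely many invariant curves $C_1,C_2,\dots$ with $C_i\cdot C_j=0$ for all $i,j$, then $\bk(X)^f\neq\bk$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemdisjoint}]
The $C_i$ are pairwise disjoint, and their numerical classes are proportional by the Hodge index theorem. It suffices to find a nonconstant morphism $\pi$ from $X$ to a projective variety which contracts $C_1$. Indeed, $\pi$ then contracts every $C_i$. So $\pi\circ f=\pi$ on the dense set $\bigcup C_i$, hence on $X$, and every rational function on $\pi(X)$ pulls back to an invariant function.

Let $A$ be the Albanese variety of $X$, and $B\subseteq A$ the image of the Jacobian of $\overline{C_1}$. If $B\neq A$, take for $\pi$ the morphism $X\to A/B$. If $B=A$, then by duality the restriction $\Pic^0(X)\to\Pic^0(\overline{C_1})$ has finite kernel. Choose $m,n\geq1$ such that $mC_2-nC_3$ is algebraically equivalent to $0$. This divisor does not meet $C_1$, so its class lies in that kernel, and a positive multiple of it is the divisor of a rational function $\pi$. Since $C_2\cap C_3=\emptyset$, this function is a morphism $X\to\P^1$. It has no pole on $C_1$, so it contracts $C_1$.
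\end{proof}

\subsection{The existence of a dicritical fixed point}

\begin{lem}\label{lemcurve}
Let $g$ be an endomorphism of degree $e\geq2$ of an irreducible smooth projective curve over $\bk$, and put $N:=(2e+2)!$.
\begin{enumerate}
\item[(i)] The map $g$ has at most $4e$ fixed points.
\item[(ii)] The map $g^N$ has a fixed point whose multiplier is neither zero nor a root of unity.
\item[(iii)] A fixed point $q$ at which $g$ is unramified has infinitely many iterated preimages.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemcurve}]
Embed $\bk$ in $\C$. The genus is $0$ or $1$ by the Riemann--Hurwitz formula. In genus $1$ we have $g(z)=\beta z+\gamma$ with $|\beta|^2=e$. The number of fixed points is $|\beta-1|^2$, which is positive and at most $4e$, and all of them have multiplier $\beta$. In genus $0$ there are at most $e+1$ fixed points. By (D), there are cycles of each of the $2e-1$ periods $4,\dots,2e+2$, and one of them has a multiplier which is neither zero nor a root of unity. This proves (i) and (ii).

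In (iii), the point $q$ has a preimage $q_1\neq q$. Choose successively $q_{n+1}\in g^{-1}(q_n)$. The point $q_n$ first reaches $q$ after exactly $n$ steps, so the $q_n$ are distinct.
\end{proof}

We borrow the following word from the theory of foliations.

\begin{defi}
A fixed point $o\in X(\bk)$ is \emph{dicritical} if, for infinitely many invariant curves $C$, the map $f_C$ has a fixed point above $o$ whose multiplier is neither zero nor a root of unity.
\end{defi}

\begin{pro}\label{prodicritical}
Suppose that $\bk(X)^f=\bk$ and that $f$ has infinitely many invariant curves. Then $d\geq2$, and some iterate of $f$ has a dicritical fixed point.
\end{pro}

\begin{proof}[Proof of Proposition \ref{prodicritical}]
A finite endomorphism of $X$ of degree $1$ is an automorphism, so $d\geq2$ by Lemma \ref{lemaut}. Since $e(C)\leq d$, infinitely many invariant curves $C_i$ have the same degree $e(C_i)=e$. By \eqref{eqinter} and Lemma \ref{lemdisjoint}, we have $e^2=d$. Thus $2\leq e<d$.

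Put $N:=(2e+2)!$. By Lemma \ref{lemcurve}(ii), each $f_{C_i}^N$ has a fixed point whose multiplier is neither zero nor a root of unity. Let $o_i\in C_i\cap\Fix(f^N)$ be its image. If $E$ is an irreducible curve in $\Fix(f^N)$, then $E\neq C_i$, and \eqref{eqinter} applied to $f^N$ gives $(d^N-e^N)(C_i\cdot E)=0$. So $C_i$ does not meet $E$. Hence every $o_i$ is an isolated point of $\Fix(f^N)$. There are finitely many such points, so infinitely many of the $o_i$ coincide.
\end{proof}

\section{Local dynamics}\label{seclocal}
In this section $o$ is a dicritical fixed point of $f$. Let $R$ be the completion of $\sO_{X,o}$, let $\fm$ be its maximal ideal, and let $T:R\to R$ be the map $h\mapsto h\circ f$.

\subsection{Formal linearization}

\begin{lem}\label{lemformal}
There are generators $u,v$ of $\fm$, integers $a,b\geq1$ and an element $\mu\in\bk^*$, not a root of unity, such that
\begin{equation}\label{eqlinear}
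Tu=\mu^au,\qquad Tv=\mu^bv.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemformal}]
Let $C_1,C_2,\dots$ be distinct invariant curves, with fixed points $q_i\in\overline{C_i}$ above $o$ whose multipliers $\mu_i$ are neither zero nor roots of unity. Since $\mu_i^n\neq\mu_i$ for $n\geq2$, solving term by term gives a formal coordinate $\xi$ at $q_i$ in which $f_{C_i}$ is $\xi\mapsto\mu_i\xi$. Restriction to this branch is a local homomorphism $\gamma_i:R\to\bk[[\xi]]$ with
$$\gamma_i(Th)(\xi)=\gamma_i(h)(\mu_i\xi).$$
The prime ideal $\ker\gamma_i$ meets $\sO_{X,o}$ in the ideal of $C_i$. So these kernels are distinct primes of height one, and a nonzero element of $R$ lies in only finitely many of them.

Choose a basis of $\fm/\fm^2$ made of generalized eigenvectors of $T$, with eigenvalues $\lambda,\lambda'$. The surjections $\fm/\fm^{n+1}\to\fm/\fm^n$ of finite-dimensional spaces commute with $T$, so they are surjective on generalized eigenspaces. We may therefore lift the basis to elements $u,v\in\fm$ which are generalized eigenvectors modulo every power of $\fm$.

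We claim that they are eigenvectors. Write $\gamma_i(u)=\sum c_j\xi^j$. For each $n$ there is $r$ with $(T-\lambda)^ru\in\fm^n$, and applying $\gamma_i$ gives $(\mu_i^j-\lambda)^rc_j=0$ for $j<n$. Hence $(\mu_i^j-\lambda)c_j=0$ for all $j$, that is, $\gamma_i(Tu-\lambda u)=0$. This holds for every $i$, so $Tu=\lambda u$. In the same way $Tv=\lambda'v$.

Finally, choose $i$ with $\gamma_i(uv)\neq0$, and let $a,b\geq1$ be the orders of $\gamma_i(u)$ and $\gamma_i(v)$. Comparing leading terms gives $\lambda=\mu_i^a$ and $\lambda'=\mu_i^b$. Take $\mu:=\mu_i$.
\end{proof}

\subsection{Invariant neighborhood}

\begin{lem}\label{lemchart}
There are a finitely generated field $K$ with $\overline K=\bk$, over which $X,f,o,\mu$ and an affine neighborhood $W$ of $o$ are defined, and an embedding $\bk\subseteq\overline{\Q_p}$ with $K\subseteq\Q_p$ and $|\mu|=1$, such that the following holds. The coordinates $u,v\in R$ in \eqref{eqlinear} can be chosen so that the inverse of $(u,v)$ is an analytic isomorphism $\phi$ from $\D^2$ onto an open neighborhood of $o$ in $W(\C_p)$, given by series in $\Q_p\langle s,t\rangle$, and
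$$f(\phi(s,t))=\phi(\mu^as,\mu^bt)\qquad\text{for all }(s,t)\in\D^2.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemchart}]
Choose $x,y\in\sO_{X,o}$ congruent modulo $\fm^{a+b}$ to the coordinates given by Lemma \ref{lemformal}. Then $R=\bk[[x,y]]$ and
\begin{equation}\label{eqapprox}
Tx\equiv\mu^ax,\qquad Ty\equiv\mu^by\pmod{\fm^{a+b}}.
\end{equation}
Take $K$ so that $x$ and $y$ are also defined over it. By (A), we may embed $K$ in $\Q_p$ with $p\geq3$ and $|\mu|=1$; extend the embedding to $\bk$. By the inverse function theorem, $(x,y)$ is a $p$-adic analytic chart at $o$, so the series $Tx,Ty\in K[[x,y]]$ converge near $0$. After dividing $x$ and $y$ by the same large power of $p$, their coefficients lie in $\Z_p$.

Give $x$ and $y$ the weights $a$ and $b$. For a series $h$, let $h_n$ be its part of weight $n$, and $\|h\|$ the supremum of the absolute values of its coefficients. If $P\in K[x,y]$ is homogeneous of weight $n$, then $\|TP\|\leq\|P\|$, and by \eqref{eqapprox} all terms of $TP-\mu^nP$ have weight greater than $n$. We now choose $u$ anew, in the form $u=\sum_{n\geq a}u_n$ with $u_a=x$. The equation $Tu=\mu^au$ reads
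$$(\mu^a-\mu^n)\,u_n=\sum_{j=a}^{n-1}(Tu_j)_n\qquad(n>a).$$
It has a unique solution $u\in K[[x,y]]$, and by induction
$$\|u_n\|\leq\prod_{j=1}^{n-a}|\mu^j-1|^{-1}.$$
Put $\delta:=|\mu^{p-1}-1|$, so that $0<\delta\leq1/p$. Since $p$ is odd, we have
$$|\mu^j-1|\geq|\mu^{(p-1)j}-1|=\delta\,|j|.$$
Together with $|r!|\geq p^{-r}$, this gives $\|u_n\|\leq(p/\delta)^n$. So $u$ converges near $0$. The same construction, starting from $y$, gives a convergent $v$ with $Tv=\mu^bv$.

The Jacobian matrix of $(u,v)$ at $0$ is triangular with diagonal entries $1$. So $(u,v)$ is an analytic chart at $o$ over $\Q_p$, in which $f$ is linear near $o$. Dividing $u$ and $v$ by a large power of $p$ makes its inverse $\phi$ satisfy the statement on all of $\D^2$.
\end{proof}

\subsection{The Zariski density of orbits}

\begin{pro}\label{prodense}
If $d\geq2$ and $f$ has a dicritical fixed point $o$, then $(X,f)$ has the PZD-property.
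\end{pro}

\begin{proof}[Proof of Proposition \ref{prodense}]
Every invariant curve $C$ through $o$ has $e(C)\geq2$. Indeed, there are two other invariant curves $C',C''$ through $o$, and \eqref{eqinter} gives
$$e(C)e(C')=e(C)e(C'')=e(C')e(C'')=d,$$
whence $e(C)^2=d$.

Take $K,p,u,v,\phi$ as in Lemma \ref{lemchart}, and fix a prime $\ell>4d$. For $z=\phi(s,t)$ with $t\neq0$, put $c(z):=s^b/t^a$. Let $U$ be the set of these points which satisfy
$$|c(z)|=p^{-1/\ell}.$$
It is a nonempty open subset of $X(\C_p)$. Suppose that the orbit of some point $z=\phi(s,t)\in U\cap X(\bk)$ is not generic. The analytic arc
$$\alpha(w):=\phi(w^as,w^bt)$$
satisfies $f(\alpha(w))=\alpha(\mu w)$, so $f^n(z)=\alpha(\mu^n)$. The point $z$ is not fixed, because $t\neq0$. By Lemma \ref{lemarc}, the closure of its orbit is an invariant curve $C=Z_\alpha$, which contains $\alpha(0)=o$.

\medskip
\emph{Step 1. The function $c$ takes at most $4d$ values on the set of points of $U\cap X(\bk)$ whose orbit closure is $C$.}

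The map $h\mapsto\ord_{w=0}(h\circ\alpha)$ is a discrete valuation of $\bk(C)$ centered at $o$. So it is a positive multiple of $\ord_q$ for a unique point $q\in\overline C$ above $o$. The relation $f(\alpha(w))=\alpha(\mu w)$ gives $\ord_q(h\circ f_C)=\ord_q(h)$ for all $h\in\bk(C)$. Thus $f_C$ fixes $q$ and is unramified at $q$.

Pulling back by $\alpha$ factors as
$$R\longrightarrow\widehat{\sO}_{\overline C,q}\hookrightarrow\C_p[[w]],$$
and sends $u$ and $v$ to $sw^a$ and $tw^b$. Hence the restriction of $u^b/v^a$ to the formal branch at $q$ is a unit with constant term $c(z)$. In particular $c(z)$ lies in $\bk$ and is determined by $q$. The same reasoning applies to every point of $U\cap X(\bk)$ with orbit closure $C$. By Lemma \ref{lemcurve}(i), there are at most $4e(C)\leq4d$ possibilities for $q$.

\medskip
Let $G$ be a pro-$\ell$ Sylow subgroup of $\Gal(\overline{\Q_p}/\Q_p)$. It preserves $\bk=\overline K$, so it acts on $X(\bk)$; the action commutes with $f$ and fixes $o$. The size of each $G$-orbit in $\bk$ or in $X(\bk)$ is a power of $\ell$. So an orbit with at most $4d$ elements is a single point.

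\medskip
\emph{Step 2. The curve $C$ is stable under $G$.}

If $G$ fixes a point of $X(\bk)$, it permutes the at most $d$ preimages of that point, and therefore fixes each of them. So $G$ fixes every iterated preimage of $o$. By Lemma \ref{lemcurve}(iii) applied to $q$, infinitely many of these lie on $C$. For $\sigma\in G$, the irreducible curves $\sigma(C)$ and $C$ thus have infinitely many common points, and they are equal.

\medskip
\emph{Step 3. Conclusion.}

Let $\sigma\in G$. Since $\phi$ is defined over $\Q_p$ and $\sigma$ is an isometry, we have $\sigma(z)\in U$ and $c(\sigma(z))=\sigma(c(z))$. By Step 2, the orbit closure of $\sigma(z)$ is $C$. By Step 1, the $G$-orbit of $c(z)$ has at most $4d$ elements, so $G$ fixes $c(z)$. As $G$ is a Sylow subgroup, the degree $[\Q_p(c(z)):\Q_p]$ is prime to $\ell$. But $|c(z)|=p^{-1/\ell}$, so $\ell$ divides the ramification index of this extension. This is a contradiction.
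\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Suppose that $(X,f)$ does not have the PZD-property. By Proposition \ref{proinfinite}, an iterate of $f$ has infinitely many invariant curves, and by Lemma \ref{lemiterate} it has no nonconstant invariant function. By Proposition \ref{prodicritical}, a further iterate has degree at least $2$ and a dicritical fixed point. Proposition \ref{prodense} and Lemma \ref{lemiterate} then give the PZD-property for $f$, a contradiction.

So we have an embedding $\bk\subseteq\C_p$ and a nonempty open set $U\subseteq X(\C_p)$ such that all points of $U\cap X(\bk)$ have generic orbit. This intersection is nonempty. Indeed, \'etale coordinates defined over $\bk$ map a small open subset of $U$ onto an open subset of $\C_p^2$. The latter meets $\bk^2$, and the points above $\bk^2$ belong to $X(\bk)$.

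Let $K$ be a finitely generated field of definition of $X$ and $f$ with $\overline K=\bk$, and let $\tau$ be the restriction of the embedding to $K$. Any two extensions of $\tau$ to $\bk$ differ by an element of $\Gal(\bk/K)$. Thus $X_K(\tau,U)$ is the set of conjugates over $K$ of the points of $U\cap X(\bk)$. It is nonempty, and all its points have generic orbit because $\Gal(\bk/K)$ commutes with $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
Let $W\subseteq X$ be a nonempty Zariski open subset. The triple $(X,f,W)$ is the base change of a triple $(X_0,f_0,W_0)$ over an algebraically closed subfield $\bk_0$ of finite transcendence degree over $\Q$, and $\bk_0(X_0)^{f_0}=\bk_0$. By Theorem \ref{thmmain}, some $x\in X_0(\bk_0)$ has generic orbit. For large $n$, the orbit of $f_0^n(x)$ is contained in $W_0$ and is Zariski dense in $X_0$. A dense set of $\bk_0$-points remains dense after base change to $\bk$.
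\end{proof}

\end{document}
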